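\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\restr}{\mathbin{\vrule height7pt width.5pt depth0pt\vrule height.5pt width6pt depth0pt}}
\newcommand{\R}{\mathbf{R}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\Om}{\Omega}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\tr}{tr}

\title[Phase-field approximation of a Mumford-Shah energy with curvature]
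{An elementary proof of the phase-field approximation of the strongly anisotropic Mumford-Shah functional with curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Babadjian, Buet and Goldman obtained a phase field approximation of a planar Mumford-Shah energy with a nonconvex surface tension, a curvature penalization and a cost for crack-tips and junctions. Their argument relies on the R\"oger-Sch\"atzle theorem and on a Gauss-Bonnet inequality for integral varifolds. We give a short and self-contained proof of their theorem which uses neither varifolds nor blow-ups. The sharp cost of a point is obtained for fixed $\eps$, by sliding one-dimensional profiles under the phase field and applying the area formula. The other terms are handled by testing the stress tensor.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

When the toughness of a brittle material is a nonconvex function of the orientation of the crack, the fracture energy fails to be lower semicontinuous, because a crack can lower its cost by zigzagging. Penalizing curvature prevents this. Since cracks end and branch, their singular points then have to be counted separately. In a bounded open set $\Om\subset\R^2$, this leads to the energy
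$$
\G^{(\gamma)}(u)=\int_\Om|\nabla u|^2\,dx+\int_{J_u}\big(\phi(\nu_u)+|H_{J_u}|^2\big)\,d\HH^1+\gamma\HH^0(\PP_{J_u}).
$$
Here $\gamma>0$, the surface tension $\phi:\S^1\to(0,\infty)$ is continuous and even, and $u$ belongs to the class $\mathcal A(\Om)$ of Section \ref{sec:curves}. Its jump set $J_u$ is a finite union of $\mathcal C^2$ arcs, with normal $\nu_u$, curvature $H_{J_u}$ and set of endpoints $\PP_{J_u}$.

Isotropic energies of this kind were studied in \cite{Coscia,BraiMar}. Braides and March asked in \cite[Section 7]{BraiMar} whether they can be approximated using De Giorgi's diffuse curvature. This was answered by Babadjian, Buet and Goldman \cite{BBG}, whose model we now recall. Let $W(z)=(1-z^2)^2$, $c_0=\int_{-1}^1\sqrt{2W}\,dz$ and
\begin{gather*}
e_\eps(v)=\frac\eps2|\nabla v|^2+\frac1\eps W(v),\qquad f_\eps(v)=-\eps\Delta v+\frac1\eps W'(v),\\
G_{\eps,\beta}(v,A)=\frac1{c_0}\int_A\Big(\frac1\beta e_\eps(v)+\frac\beta\eps f_\eps(v)^2\Big)dx.
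\end{gather*}
We fix positive parameters $r_\eps,\beta_\eps,\eta_\eps$ such that, as $\eps\to0$,
\begin{equation}\label{eq:scaling}
\sqrt\eps\, r_\eps\to0,\qquad \eta_\eps\to0,\qquad \frac{\beta_\eps}{\eta_\eps}\to0,\qquad\frac{\eps|\log\eps|}{\beta_\eps}\to0.
\end{equation}
Let $\overline\phi$ be any positive continuous extension of $\phi$ to the closed unit disc (a particular one is used in \cite{Lussardi,BBG}), and set $\phi_\eps(z)=\overline\phi\big(z/\sqrt{r_\eps^2+|z|^2}\big)$. For $(u,v,w)\in H^1(\Om)\times[H^2(\Om)]^2$, define
\begin{multline*}
\G^{(\gamma)}_\eps(u,v,w)=\frac14\int_\Om(1+v)^2|\nabla u|^2\,dx+\frac1{2c_0}\int_\Om\phi_\eps(\nabla v)e_\eps(v)\,dx\\
+\frac1{8c_0\eps}\int_\Om f_\eps(v)^2(1+w)^2\,dx+\frac\gamma{4\pi}G_{\eps,\beta_\eps}(w,\Om)
+\frac1{\eta_\eps}\int_\Om\big((1-v)^2+(1-w)^2\big)dx.
\end{multline*}
The phase $\{v\approx-1\}$ is a thin neighborhood of the crack. The phase $\{w\approx-1\}$ consists of small discs around the endpoints, inside which curvature is free. Our purpose is to give a simple proof of the main result of \cite{BBG}.

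\begin{theorem}[{\cite[Theorem 1.4]{BBG}}]\label{thm:main}
Let $u\in\mathcal A(\Om)$.

(i) {\bf Lower bound.} There is $\gamma_0=\gamma_0(u)>0$ such that, whenever $0<\gamma<\gamma_0$ and $(u_\eps,v_\eps,w_\eps)\in H^1(\Om)\times[H^2(\Om)]^2$ converges to $(u,1,1)$ in $[L^1(\Om)]^3$,
$$\liminf_{\eps\to0}\G^{(\gamma)}_\eps(u_\eps,v_\eps,w_\eps)\ge\G^{(\gamma)}(u).$$

(ii) {\bf Upper bound.} For every $\gamma>0$, one can find $(\bar u_\eps,\bar v_\eps,\bar w_\eps)\in H^1(\Om)\times[H^2(\Om)]^2$ converging to $(u,1,1)$ in $[L^1(\Om)]^3$ with
$$\lim_{\eps\to0}\G^{(\gamma)}_\eps(\bar u_\eps,\bar v_\eps,\bar w_\eps)=\G^{(\gamma)}(u).$$
\end{theorem}

The difficulty lies in (i), and above all in showing that a droplet of $w$ costs at least $4\pi$. In \cite{BBG}, the droplet is blown up, and the theorem of R\"oger and Sch\"atzle \cite{RogSchat} produces an integral varifold. A diffuse monotonicity formula shows that this varifold is not zero, and a Gauss-Bonnet inequality for varifolds, proved in a long appendix along the lines of \cite{Menne}, gives the constant. The remaining terms require the locality theorem of \cite{Schatzle}, a density estimate at junctions, and the evenness of the multiplicity, for which the integrality proof of \cite{RogSchat} has to be reopened. The recent extension of \cite{RogSchat} to all dimensions in \cite{FreInv} gives another proof of the first of these ingredients, but does not address the others.

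We use none of these results. In their place we prove two estimates for a single phase field at fixed $\eps$. The first one, Proposition \ref{prop:clear}, says that a phase field with small energy in a disc is very close to $\pm1$ in a smaller disc. It is obtained by integrating the stress tensor along lines. The second one, Proposition \ref{prop:GB}, is the main new point. Writing $\xi=\frac\eps2|\nabla w|^2-\frac1\eps W(w)$ for the discrepancy, we consider the diffuse Gauss map
$$x\mapsto\Big(\Phi(w)-\beta\xi,\ \frac{\nabla w}{|\nabla w|}\Big)\in\R\times\S^1,\qquad \Phi(s)\approx\int_s^1\sqrt{2W}\,dz.$$
If $w$ has a droplet, the image of a suitable contact set nearly covers the cylinder $(0,c_0)\times\S^1$. On that set, the Jacobian is at most $c_0/2$ times the density of $G_{\eps,\beta}$. The constant $4\pi$ thus comes from the area formula. With these two estimates, the lower bound follows by testing the limit stress tensor against three explicit families of vector fields. Neither integrality nor parity of the multiplicity plays any role.

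Several ideas are borrowed, although everything is proved below. The control of the gradient of $\xi^+$ in the plane (Step 1 of Lemma \ref{lem:point}) goes back to Nagase and Tonegawa \cite{NagTon}. Integrating the stress tensor along lines is the principle behind Gui's Hamiltonian identities \cite{Gui}, and qualitative forms of Proposition \ref{prop:clear} can be found in \cite{RogSchat,DonWoj,BBG}. Proposition \ref{prop:GB} combines the Alexandrov-Bakelman-Pucci proof of Fenchel's inequality (see \cite{Brendle}) with sliding perturbed one-dimensional profiles, as in Savin's work \cite{Savin}. Identifying the curvature on well-chosen slices is in the spirit of Leonardi and Masnou \cite{LeoMas}, and the slicing argument for the length is classical, see \cite{BraiChamSol}. The alternative ``either $w_\eps$ is close to $1$ or it pays $4\pi$'' comes from \cite{BBG}. Our recovery sequence is that of \cite{BraiMar,DoMuRo,BBG}, with an additional step for arcs which meet tangentially. The results of \cite{BBG} on boundaries of sets are independent of Theorem \ref{thm:main} and are not discussed here.

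\medskip

Section \ref{sec:prel} fixes the notation. Section \ref{sec:est} contains the two estimates, and Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prel}

\subsection{Measures}

Besides the Sobolev embeddings, Sard's lemma, the area formula and traces of Sobolev functions, we need two textbook facts.

\begin{itemize}
\item[(M1)] If $\mu$ is a nonnegative Radon measure in an open subset of $\R^2$ and $\Gamma$ is a Borel subset, then $\mu(B_\varrho(x)\setminus\Gamma)=o(\varrho)$ for $\HH^1$-a.e. $x\in\Gamma$, see \cite[Theorem 2.56]{AFP}.
\item[(M2)] A distribution on an interval whose derivative is a finite measure is a function. It has a representative which is differentiable a.e., and whose pointwise derivative is the density of the absolutely continuous part of that measure, see \cite[Section 3.2]{AFP}.
\end{itemize}

\subsection{Curves}\label{sec:curves}

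A \emph{network} is a finite union $\Gamma\subset\Om$ of compact regular $\mathcal C^2$ arcs which have no self-intersections and meet only at common endpoints. The two ends of an arc may coincide. We write $\PP_\Gamma$ for the set of endpoints. For $p\in\PP_\Gamma$, let $V_p$ be the sum of the unit tangent vectors of the branches leaving $p$. As in \cite[Section 2.5]{BBG}, $\mathscr C(\Om)$ is the class of networks such that $V_p\ne0$ for all $p\in\PP_\Gamma$, and
$$\mathcal A(\Om)=\{u\in SBV(\Om):\ \nabla u\in L^2(\Om;\R^2),\ J_u\in\mathscr C(\Om)\}.$$

Let $c(s)$ be an arc-length parametrization of an arc, with tangent $\tau=c'$, normal $n=\tau^\perp$ and curvature $\kappa$, so that $\tau'=\kappa n$ and $n'=-\kappa\tau$. Integration by parts gives
\begin{equation}\label{eq:firstvar}
\int_\Gamma\tau\otimes\tau:\nabla Y\,d\HH^1=-\int_\Gamma\kappa n\cdot Y\,d\HH^1-\sum_{p\in\PP_\Gamma}V_p\cdot Y(p)\quad\text{for }Y\in\mathcal C^1_c(\Om;\R^2).
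\end{equation}
Near a point of $\Gamma\setminus\PP_\Gamma$ we use the \emph{normal coordinates} $x=c(s)+tn(s)$. They are of class $\mathcal C^1$, the area element is $(1-t\kappa)\,ds\,dt$, and
$$|t|=\dist(x,\Gamma),\qquad\nabla t=n,\qquad\nabla s=\frac{\tau}{1-t\kappa},\qquad\Delta t=-\frac{\kappa}{1-t\kappa},$$
where $\tau,n,\kappa$ are extended as functions of $s$.

\subsection{The stress tensor}

When $v$ and $\eps$ are clear from the context, we write $e=e_\eps(v)$ and $f=f_\eps(v)$. The discrepancy and the stress tensor of $v\in H^2$ are
$$\xi=\frac\eps2|\nabla v|^2-\frac1\eps W(v)=\eps|\nabla v|^2-e,\qquad T_\eps=e\,{\rm Id}-\eps\nabla v\otimes\nabla v.$$
The eigenvalues of $T_\eps$ are $e$ and $-\xi$, so that its operator norm is $e$. With $\xi^\pm=\max\{\pm\xi,0\}$, a direct computation shows that for every orthonormal basis $(\tau,n)$,
\begin{equation}\label{eq:stress}
\dive T_\eps=f\nabla v,\qquad n\cdot T_\eps n+\xi^+=\eps(\partial_\tau v)^2+\xi^-.
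\end{equation}

\section{Two estimates for planar phase fields}\label{sec:est}

In this section, $C$ denotes universal constants. Recall that on a disc $B$, smooth functions are dense in $H^2(B)$ and that $H^2(B)$ embeds into $\mathcal C(\overline B)$.

\subsection{Clearing-out}

\begin{lemma}\label{lem:point}
Let $0<\eps\le\varrho/8$ and $v\in H^2(B_\varrho)$. Then
$$\|\xi^+\|_{L^2(B_{\varrho/2})}+\sup_{B_{\varrho/2}}(1-|v|)^2\le C\sigma,\quad\text{where }\sigma=\Big(\frac1\varrho\int_{B_\varrho}e\,dx\Big)^{\frac12}G_{\eps,\varrho}(v,B_\varrho)^{\frac12}.$$
\end{lemma}

\begin{proof}
The statement is unchanged if $(v,\eps,\varrho)$ is replaced by $(v(\varrho\,\cdot),\eps/\varrho,1)$. We may thus assume that $\varrho=1$ and, by density, that $v$ is smooth. Fix $\chi\in\mathcal C_c^\infty(B_1;[0,1])$ equal to $1$ on $B_{3/4}$, and note that
\begin{equation}\label{eq:sigma}
\int_{B_1}e\,dx+\|f\|_{L^2(B_1)}\|\nabla v\|_{L^2(B_1)}\le C\sigma.
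\end{equation}

{\sf Step 1.} Where $\nabla v\neq0$, let $\vartheta$ be a local determination of the angle of $\nabla v$, and write $\nabla^\perp=(-\partial_2,\partial_1)$. Then
$$\nabla\xi+f\nabla v=\eps(D^2v-\Delta v\,{\rm Id})\nabla v=\eps|\nabla v|^2\nabla^\perp\vartheta.$$
Hence $(\nabla\xi+f\nabla v)/|\nabla v|^2$ is divergence free in $\{\nabla v\ne0\}$. For $t>0$, the Lipschitz function $\chi^2(\xi-t)^+$ has compact support in this set. Using it as a test function gives
$$\int_{\{\xi>t\}}(a+b)\cdot(a+c)\,dx=0,\qquad a=\frac{\chi\nabla\xi}{|\nabla v|},\quad b=\frac{\chi f\nabla v}{|\nabla v|},\quad c=\frac{2(\xi-t)\nabla\chi}{|\nabla v|}.$$
In $L^2(\{\xi>t\})$ this reads $\|2a+b+c\|=\|b-c\|$, so that $\|a\|\le\|b\|+\|c\|$. Moreover $|b|\le|f|$ and $|c|\le\eps|\nabla v||\nabla\chi|$. By the Cauchy-Schwarz inequality and \eqref{eq:sigma},
$$\int_{\{\xi>t\}}\chi|\nabla\xi|\,dx\le\|\nabla v\|_{L^2(B_1)}\big(\|f\|_{L^2(B_1)}+C\eps\|\nabla v\|_{L^2(B_1)}\big)\le C\sigma.$$
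Letting $t\to0$ and using $\xi^+\le e$, we obtain $\|\nabla(\chi\xi^+)\|_{L^1}\le C\sigma$. The bound on $\|\xi^+\|_{L^2(B_{1/2})}$ follows from the Sobolev inequality.

\medskip

{\sf Step 2.} Let $S=T_\eps+\xi^+{\rm Id}$. By \eqref{eq:stress},
$$S_{11}\ge\eps(\partial_2v)^2,\qquad S_{22}\ge\eps(\partial_1v)^2,\qquad S_{11}+S_{22}\ge e,$$
and $\dive(\chi S)=\chi f\nabla v+T_\eps\nabla\chi+\nabla(\chi\xi^+)$ has $L^1$ norm at most $C\sigma$. Integrating it over half-planes, we find that for every $t\in\R$,
\begin{equation}\label{eq:lines}
\int_{\{x_1=t\}}\chi S_{11}\,d\HH^1+\int_{\{x_2=t\}}\chi S_{22}\,d\HH^1\le C\sigma.
\end{equation}
Let $Q\subset B_{3/4}$ be the coordinate square of side $\eps$ centered at a given point of $B_{1/2}$. By \eqref{eq:lines} and the Cauchy-Schwarz inequality, the oscillation of $v$ on each horizontal or vertical segment of $Q$, and hence on $Q$, is at most $C\sqrt\sigma$. Since $(1-|v|)^2\le W(v)\le\eps e$, \eqref{eq:lines} also yields
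$$\frac1{\eps^2}\int_Q(1-|v|)^2\,dx\le\frac1\eps\int_Q(S_{11}+S_{22})\,dx\le C\sigma.$$
Therefore $(1-|v|)^2\le C\sigma$ everywhere in $Q$.
\end{proof}

\begin{proposition}\label{prop:clear}
There is a universal $\theta_0>0$ such that, if $0<\eps\le\varrho/32$ and $v\in H^2(B_\varrho)$ satisfies $g:=G_{\eps,\varrho}(v,B_\varrho)\le\theta_0$, then
$$\int_{B_{\varrho/4}}e\,dx\le C\frac{\eps^2}\varrho\,g\qquad\text{and}\qquad\sup_{B_{\varrho/8}}W(v)\le C\frac\eps\varrho\,g.$$
\end{proposition}

\begin{proof}
We may again take $\varrho=1$. If $\theta_0$ is small, Lemma \ref{lem:point} shows that $\frac12\le v\le\frac32$ in $B_{1/2}$, after possibly replacing $v$ by $-v$. In this range, $(v-1)^2\le W(v)\le W'(v)(v-1)$. Let $\chi\in\mathcal C_c^\infty(B_{1/2};[0,1])$ be equal to $1$ on $B_{1/4}$. Multiplying $f$ by $\chi^2(v-1)$ and integrating by parts, we get
$$\int\chi^2\Big(\eps|\nabla v|^2+\frac{W(v)}\eps\Big)dx\le\int\big(\chi^2|f|+2\eps\chi|\nabla\chi||\nabla v|\big)\sqrt{W(v)}\,dx.$$
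By Young's inequality, $\int_{B_{1/4}}e\,dx\le C\eps\int_{B_1}(f^2+W(v))\,dx\le C\eps^2g$. We now apply Lemma \ref{lem:point} in $B_{1/4}$, where $\sigma\le C\eps g$, and obtain the second estimate.
\end{proof}

\subsection{A diffuse Gauss-Bonnet inequality}

For $0<k<1/c_0$, let $s_k\in(0,1)$ be the solution of $W(s_k)=kc_0$, and set
$$h(s)=\sqrt{2(W(s)-kc_0)}\ \text{ if }|s|\le s_k,\qquad h(s)=0\ \text{ otherwise},\qquad c_k=\int_\R h\,ds.$$
The function $h$ is continuous and $c_k\le c_0$. As $k\to0$, we have $s_k\to1$ and $c_k\to c_0$.

\begin{proposition}\label{prop:GB}
Let $B$ be an open disc, $k=\eps/\beta<1/c_0$ and $a_0>0$. Assume that $w\in H^2(B)$ satisfies
$$w>0\ \text{ and }\ W(w)<ka_0\ \text{ on }\partial B,\qquad\min_{\overline B}w<s_k.$$
Then $c_0\,G_{\eps,\beta}(w,B)\ge4\pi(c_k-a_0)$.
\end{proposition}

\begin{proof}
We may assume that $a_0<c_k$ and, the hypotheses being open, that $w$ is smooth. Here $e$, $f$ and $\xi$ refer to $w$. Let $\Phi(s)=\int_s^\infty h$. In the open set $B\cap\{\nabla w\ne0\}$, define
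$$A=\Phi(w)-\beta\xi,\qquad N=\frac{\nabla w}{|\nabla w|},\qquad M=\eps D^2w-\Big(\frac{W'(w)}\eps-\frac{h(w)}\beta\Big)N\otimes N,$$
and let $\Sigma$ be the subset on which $M\ge0$ and $\beta\xi\ge-c_0$.

\medskip

{\sf Step 1.} We show that the $\mathcal C^1$ map $(A,N)$ takes on $\Sigma$ almost every value $(a,\nu)\in(a_0,c_k)\times\S^1$. Let $b\in(s_k,1)$ solve $W(b)=ka$. By Sard's lemma, $b$ is a regular value of $w$ for a.e. $a$, and we only consider such $a$. The $\mathcal C^1$ function
$$F=W+k(\Phi-a)$$
is positive on $(-\infty,b)$ and has a simple zero at $b$. Indeed, $\Phi=c_k>a$ on $(-\infty,-s_k]$, $W\ge kc_0>ka$ on $[-s_k,s_k]$, and $F=W-ka$ on $[s_k,b]$. Set
$$p=\frac{\sqrt{2F}}\eps,\qquad Z(s)=\int_0^s\frac{dz}{p(z)}.$$
Then $Z$ is continuous on $(-\infty,b]$, of class $\mathcal C^2$ on $(-\infty,b)$, and $Z'(s)\to+\infty$ as $s\uparrow b$. (Its inverse is the profile that we slide under $w$ in the direction $\nu$.)

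By assumption, $\{w\le b\}$ is a nonempty compact subset of $B$. Let $x$ minimize $y\mapsto Z(w(y))-\nu\cdot y$ on this set. We cannot have $w(x)=b$, since moving from $x$ in the direction $-\nabla w(x)\ne0$ would then decrease $Z(w)$ at an infinite rate. Thus $x$ is an interior minimum, and at this point
$$\nabla w=p(w)\nu,\qquad D^2w\ge(pp')(w)\,\nu\otimes\nu.$$
The first relation gives $N=\nu$ and $\xi=(F(w)-W(w))/\eps=(\Phi(w)-a)/\beta$. Hence $A=a$ and $\beta\xi\ge-c_0$. Since $\eps^2pp'=W'-kh$, the second relation says that $M\ge0$. This proves the claim.

\medskip

{\sf Step 2.} If $\vartheta$ is a local determination of the angle of $N$, then
$$\nabla A=-\beta|\nabla w|\,MN,\qquad\nabla\vartheta=\frac{D^2w\,N^\perp}{|\nabla w|}=\frac{MN^\perp}{\eps|\nabla w|},\qquad\tr M=\frac{h(w)}\beta-f.$$
The Jacobian of $(A,N)$ is therefore $\frac\beta\eps|\det M|$. On $\Sigma$ we have $\eps e=2W(w)+\eps\xi\ge2W(w)-kc_0$, so that $h(w)^2\le\eps e$. As $M\ge0$ on $\Sigma$, it follows that
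$$\frac\beta\eps|\det M|\le\frac\beta{4\eps}(\tr M)^2\le\frac\beta{2\eps}\Big(\frac{h(w)^2}{\beta^2}+f^2\Big)\le\frac12\Big(\frac e\beta+\frac\beta\eps f^2\Big)\quad\text{on }\Sigma.$$
By Step 1 and the area formula, $2\pi(c_k-a_0)\le\frac{c_0}2G_{\eps,\beta}(w,B)$.
\end{proof}

\begin{corollary}\label{cor:points}
Assume that, along a sequence $\eps\to0$, $w_\eps\in H^2(\Om)$ converges to $1$ a.e. and the measures $G_{\eps,\beta_\eps}(w_\eps,\cdot)$ converge weakly* to a finite measure $m$. Let $X$ be the finite set $\{x\in\Om:\ m(\{x\})\ge4\pi\}$. Then
$$\liminf_{\eps\to0}\,\min_Kw_\eps\ge1\quad\text{for every compact set }K\subset\Om\setminus X.$$
\end{corollary}

\begin{proof}
Let $x_0\in\Om\setminus X$. For almost every small radius, the disc $B\Subset\Om$ centered at $x_0$ satisfies $m(\overline B)<4\pi$ and $m(\partial B)=0$, and $\partial B$ contains a point where $w_\eps\to1$. Since $m(\partial B)=0$ and $\beta_\eps\to0$,
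$$\sup_{x\in\partial B}G_{\eps,\beta_\eps}(w_\eps,B_{\beta_\eps}(x))\to0.$$
Proposition \ref{prop:clear} with $\varrho=\beta_\eps$ then gives $\max_{\partial B}W(w_\eps)=o(k_\eps)$, where $k_\eps=\eps/\beta_\eps\to0$. In particular, for $\eps$ small, $w_\eps$ does not vanish on $\partial B$, and is thus positive there. The boundary condition of Proposition \ref{prop:GB} therefore holds with $a_0=o(1)$. Its conclusion fails for small $\eps$, because $\limsup_\eps G_{\eps,\beta_\eps}(w_\eps,B)\le m(\overline B)<4\pi$. Hence $\min_{\overline B}w_\eps\ge s_{k_\eps}\to1$. We conclude by covering $K$ with finitely many such discs.
\end{proof}

\section{Phase field approximation}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}: the lower bound}

Write $\Gamma=J_u$, $\PP=\PP_\Gamma$ and $c_\phi=\min\overline\phi>0$. After extracting a subsequence, we may assume that $\G_\eps^{(\gamma)}(u_\eps,v_\eps,w_\eps)$ has a finite limit $\Lambda$, that $(u_\eps,v_\eps,w_\eps)\to(u,1,1)$ a.e., and that Corollary \ref{cor:points} applies. Let $X$ be the finite set it provides and $\Om'=\Om\setminus X$. From now on $e$, $f$, $\xi$ and $T_\eps$ refer to $v_\eps$.

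By Corollary \ref{cor:points}, $f^2/\eps$ is bounded in $L^1_{\rm loc}(\Om')$. Up to a further subsequence, we have, weakly* as Radon measures in $\Om'$,
$$\frac e{2c_0}\wto\mu,\qquad\frac{\phi_\eps(\nabla v_\eps)e}{2c_0}\wto\lambda,\qquad\frac{f^2}{2c_0\eps}\wto\alpha,\qquad\frac{T_\eps}{2c_0}\wto T\mu.$$
Here $\lambda\ge c_\phi\mu$, and $T$ is a field of symmetric matrices of operator norm at most $1$. Using Corollary \ref{cor:points} once more,
\begin{equation}\label{eq:split}
\Lambda\ge\liminf_{\eps\to0}\frac14\int_\Om(1+v_\eps)^2|\nabla u_\eps|^2\,dx+\lambda(\Om')+\alpha(\Om')+\gamma\HH^0(X).
\end{equation}
In particular $\mu$ and $\alpha$ are finite.

\medskip

{\sf Step 1: the bulk term and the limit equation.} Fix $\varrho_0>0$ with $\varrho_0\alpha(\Om')<\theta_0/4$. If $\varrho\le\varrho_0$, $\overline B_\varrho(x)\subset\Om'$ and $\mu(\overline B_\varrho(x))<\theta_0\varrho/4$, then $G_{\eps,\varrho}(v_\eps,B_\varrho(x))\le\theta_0$ for $\eps$ small. By Proposition \ref{prop:clear}, $\mu$ vanishes and $W(v_\eps)\to0$ uniformly in $B_{\varrho/8}(x)$. Consequently,
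\begin{equation}\label{eq:density}
\mu(\overline B_\varrho(x))\ge\theta_0\varrho/4\quad\text{if }x\in\Supp(\mu),\ \varrho\le\varrho_0\text{ and }\overline B_\varrho(x)\subset\Om'.
\end{equation}
Moreover, since $v_\eps$ is continuous and tends to $1$ a.e., $v_\eps\to1$ locally uniformly in $\Om'\setminus\Supp(\mu)$. As $\mu(\overline B_\varrho(x))=O(\varrho^2)$ for $\LL^2$-a.e. $x$, \eqref{eq:density} shows that $\LL^2(\Supp(\mu))=0$. On every open set compactly contained in $\Om'\setminus\Supp(\mu)$, $\nabla u_\eps$ is bounded in $L^2$ and thus converges weakly to $\nabla u$. Hence the $\liminf$ in \eqref{eq:split} is at least $\int_\Om|\nabla u|^2\,dx$.

By Lemma \ref{lem:point}, $\xi^+$ is bounded in $L^2_{\rm loc}(\Om')$. In addition, $\xi^+\le e\to0$ in $L^1_{\rm loc}$ away from the closed negligible set $\Supp(\mu)$. Therefore
\begin{equation}\label{eq:xi}
\xi^+\to0\quad\text{in }L^1_{\rm loc}(\Om').
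\end{equation}
Since $\dive T_\eps=f\nabla v_\eps$ and $\eps|\nabla v_\eps|^2\le e+\xi^+$, the Cauchy-Schwarz inequality gives $|\int T:\nabla Y\,d\mu|\le\alpha(\Om')^{1/2}\|Y\|_{L^2_\mu}$ for $Y\in\mathcal C^1_c(\Om';\R^2)$. Thus there is $H\in L^2_\mu(\Om';\R^2)$ with $\int|H|^2\,d\mu\le\alpha(\Om')$ and
\begin{equation}\label{eq:div}
\int T:\nabla Y\,d\mu=-\int H\cdot Y\,d\mu\quad\text{for }Y\in\mathcal C^1_c(\Om';\R^2).
\end{equation}
We have so far obtained
\begin{equation}\label{eq:split2}
\Lambda\ge\int_\Om|\nabla u|^2\,dx+\lambda(\Om')+\int_{\Om'}|H|^2\,d\mu+\gamma\HH^0(X).
\end{equation}

In Steps 2 to 4, we work in a neighborhood $U\Subset\Om'$ of an arbitrary point of $\Gamma\setminus(\PP\cup X)$. We identify $U$ with $I\times(-t_0,t_0)$ through normal coordinates, so that $\Gamma\cap U=\{t=0\}$.

\medskip

{\sf Step 2: $\mu\ge\HH^1\restr\Gamma$.} Fix $0<\ell<t_0$ and $\delta>0$. For a.e. $s\in I$, the restrictions of $u_\eps$ and $v_\eps$ to the segment $\{s\}\times(-\ell,\ell)$ are in $H^1$ and converge a.e. to $u$ and $1$, and the restriction of $u$ jumps at $t=0$. We claim that for such $s$,
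\begin{equation}\label{eq:slice}
\liminf_{\eps\to0}\int_{-\ell}^\ell\big(e+\delta(1+v_\eps)^2|\nabla u_\eps|^2\big)(s,t)\,dt\ge2c_0.
\end{equation}
Consider a subsequence along which these integrals are bounded. Then $\min_{|t|\le\ell/2}|1+v_\eps(s,t)|\to0$, since otherwise $u(s,\cdot)$ would belong to $H^1(-\ell/2,\ell/2)$. Thus $v_\eps(s,\cdot)$ goes from $1+o(1)$ to $-1+o(1)$ and back, and \eqref{eq:slice} follows from $e\ge\sqrt{2W(v_\eps)}|\partial_tv_\eps|$. We integrate \eqref{eq:slice} over a compact interval $J\subset I$, use Fatou's lemma and let $\delta\to0$. This gives $\mu(J\times[-\ell,\ell])\ge(1-\ell\sup|\kappa|)\LL^1(J)$, and it remains to let $\ell\to0$.

\medskip

{\sf Step 3: on $\Gamma\cap U$, $T=\tau\otimes\tau$ $\mu$-a.e. and $\lambda\ge\phi(n)\mu$.} Take $Y=\delta\psi(t/\delta)\zeta$ in \eqref{eq:div}, where $\zeta\in\mathcal C_c^1(U;\R^2)$, $\psi\in\mathcal C^1_c(\R)$ and $\psi'(0)=1$. As $\delta\to0$, $Y$ tends to $0$ uniformly, while $\nabla Y$ stays bounded and tends pointwise to ${\bf 1}_\Gamma\,\zeta\otimes n$. Hence $Tn=0$ $\mu$-a.e. on $\Gamma\cap U$.

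Let $d_\eps=\eps(\partial_\tau v_\eps)^2+\xi^-$. By \eqref{eq:stress} and \eqref{eq:xi}, $d_\eps/(2c_0)$ converges weakly* in $U$ to $(n\cdot Tn)\mu$, which does not charge $\Gamma$. Since $0\le e-\tau\cdot T_\eps\tau\le d_\eps$, we deduce that $\tau\cdot T\tau=1$, and so $T=\tau\otimes\tau$, $\mu$-a.e. on $\Gamma\cap U$.

Next, set $z_\eps=\nabla v_\eps/\sqrt{r_\eps^2+|\nabla v_\eps|^2}$. From $e\le\eps|\nabla v_\eps|^2+\xi^-$ we get
$$\big(1-(z_\eps\cdot n)^2\big)e=\frac{r_\eps^2+(\partial_\tau v_\eps)^2}{r_\eps^2+|\nabla v_\eps|^2}\,e\le d_\eps+\eps r_\eps^2.$$
As $\overline\phi$ is continuous and $\phi$ is even, for each $\delta>0$ there is $C_\delta$ such that $\overline\phi(z)\ge\phi(n)-\delta-C_\delta(1-(z\cdot n)^2)$ whenever $|z|\le1=|n|$. Recalling that $\eps r_\eps^2\to0$, we find $\lambda\ge(\phi(n)-\delta-C_\delta\,n\cdot Tn)\mu$ in $U$. We restrict this inequality to $\Gamma$ and let $\delta\to0$.

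\medskip

{\sf Step 4: $H\cdot n=\kappa$ $\HH^1$-a.e. on $\Gamma\cap U$.} For $0<\ell<t_0$, let
$$E_\ell=\{s\in I:\ (s,t)\notin\Supp(\mu)\text{ whenever }0<|t|\le\ell\}.$$
This set is Borel, since its complement in $I$ is $\sigma$-compact. For small $t\ne0$, the closed disc with center $(s,t)$ and radius $|t|/2$ lies in $B_{2|t|}(c(s))\setminus\Gamma$. By (M1), its $\mu$-measure is $o(|t|)$ for a.e. $s$. In view of \eqref{eq:density}, almost every $s\in I$ thus belongs to some $E_\ell$, and it suffices to argue on a fixed $E_\ell$.

Let $\chi\in\mathcal C^1_c(-\ell,\ell)$ be equal to $1$ near $0$, and denote by $s_\#$ the push-forward under the coordinate $s:U\to I$. Taking $Y=\chi(t)\zeta(s)$ in \eqref{eq:div}, with $\zeta\in\mathcal C_c^1(I;\R^2)$, we see that
$$P:=s_\#\big(\chi(t)\,T\nabla s\;\mu\big)\qquad\text{satisfies}\qquad P'=s_\#\big((\chi(t)H+\chi'(t)Tn)\,\mu\big)$$
in the sense of distributions in $I$. By (M2), $P$ is an a.e. differentiable function. In $E_\ell\times[-\ell,\ell]$, the measure $\mu$ is carried by $\Gamma$, where $T\nabla s=\tau$. Hence, with $\bar\mu=s_\#(\mu\restr\Gamma)$, the measures $P\LL^1$ and $P'$ coincide on $E_\ell$ with $\tau\bar\mu$ and $H\bar\mu$ respectively. If $\theta$ is the density of $\bar\mu$ with respect to $\LL^1$, then $\theta\ge1$ by Step 2, and the pointwise values and derivative of $P$ satisfy
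$$P=\theta\tau,\qquad\frac{dP}{ds}=\theta H\qquad\text{a.e. on }E_\ell.$$
The function $P\cdot n$ vanishes a.e. on $E_\ell$, and therefore so does its derivative, which equals $\theta(H\cdot n-\kappa)$ there. This proves the claim.

\medskip

{\sf Step 5: the endpoints.} By Step 2, $\mu'=\mu-\HH^1\restr\Gamma$ is a nonnegative measure in $\Om'$. By Step 4, $|H|^2-\kappa^2=|H-\kappa n|^2$ $\HH^1$-a.e. on $\Gamma$. Together with Step 3 and $\lambda\ge c_\phi\mu$, this shows that the excess energy
$$D=\lambda+|H|^2\mu-(\phi(n)+\kappa^2)\HH^1\restr\Gamma$$
satisfies
\begin{equation}\label{eq:excess}
D\ge(c_\phi+|H|^2)\mu'+|H-\kappa n|^2\,\HH^1\restr\Gamma\ge0\quad\text{in }\Om'.
\end{equation}
Fix $\varrho>0$, depending only on $\Gamma$ and $\Om$, such that the discs $B_\varrho(p)$, $p\in\PP$, are disjoint and contained in $\Om$. Suppose that $B=B_\varrho(p)$ does not meet $X$. Let $Y=\chi V_p/|V_p|$, where $\chi\in\mathcal C^1_c(B;[0,1])$, $\chi(p)=1$ and $|\nabla\chi|\le2/\varrho$. Subtracting \eqref{eq:firstvar} from \eqref{eq:div} and using Step 3, we obtain
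$$|V_p|=\int_B(T:\nabla Y+H\cdot Y)\,d\mu'+\int_{\Gamma\cap B}(H-\kappa n)\cdot Y\,d\HH^1.$$
By \eqref{eq:excess},
$$|V_p|\le\Big(\frac2{\varrho\,c_\phi}+\frac1{2\sqrt{c_\phi}}\Big)D(B)+\sqrt{\HH^1(\Gamma)\,D(B)}.$$
As $V_p\ne0$, this forces $D(B)\ge\gamma_0$ for some $\gamma_0>0$ which depends only on $\Gamma$, $\Om$ and $c_\phi$.

Each of the discs $B_\varrho(p)$ thus either contains a point of $X$ or has excess at least $\gamma_0$. For $\gamma<\gamma_0$, it follows that $D(\Om')+\gamma\HH^0(X)\ge\gamma\HH^0(\PP)$. Inserting this in \eqref{eq:split2} gives $\Lambda\ge\G^{(\gamma)}(u)$.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:main}: the upper bound}

It is convenient to consider all pairs $(u,\Gamma)$ where $\Gamma$ is a network, $u\in L^1(\Om)\cap H^1_{\rm loc}(\Om\setminus\Gamma)$ and $\nabla u\in L^2(\Om\setminus\Gamma;\R^2)$. We define their energy as $\G^{(\gamma)}$ with $\Gamma$ in place of $J_u$. By a diagonal argument, we may replace $(u,J_u)$ by pairs which approximate $u$ in $L^1(\Om)$ and whose energies tend to $\G^{(\gamma)}(u)$.

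\medskip

{\sf Step 1: reductions.} By truncation, we may assume that $u$ is bounded. Since points have zero capacity, there are cut-off functions with values in $[0,1]$ which vanish near $\PP=\PP_\Gamma$ and tend to $1$ in $H^1(\Om)$ and a.e. Multiplying by them, we may also assume that $u=0$ near $\PP$. We are then free to modify $\Gamma$ near $\PP$.

Suppose that several branches leave $p\in\PP$ with the same tangent. Near $p$, in suitable Cartesian coordinates, they are the graphs of $\mathcal C^2$ functions $g_1<\dots<g_j$ over an interval $(0,\varrho]$. For $\varrho$ small, they lie inside a thin sector with vertex $p$, in which $u=0$ and which meets no other branch. We replace $g_i(x)$ by $g_i(x)+i\delta x\chi(x)$, where $\chi\in\mathcal C_c^\infty([0,\varrho))$ is nonnegative and $\chi(0)=1$. For small $\delta>0$, the new graphs stay in the sector, remain ordered and have distinct tangents at $p$. They converge to the original ones in $\mathcal C^2$ as $\delta\to0$. We may therefore assume that \emph{the branches leaving each endpoint have distinct tangent vectors}.

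\medskip

{\sf Step 2: the profile.} The function $q(y)=\tanh(\sqrt2y)$ satisfies $q'=\sqrt{2W(q)}$, $q''=W'(q)$ and $\int_\R(q')^2\,dy=c_0$. Moreover $1-|q|$, $q'$ and $q''$ are $O(e^{-2\sqrt2|y|})$. With a cut-off, we thus obtain smooth functions $Q_\eps:\R\to[-1,1]$ such that $Q_\eps=q$ for $|y|\le|\log\eps|$, $Q_\eps=\pm1$ for $\pm y\ge|\log\eps|+1$, and $\|Q_\eps-q\|_{\mathcal C^2(\R)}\le C\eps^2$. Both $Q_\eps'$ and $\sqrt{2W(Q_\eps)}$ converge to $q'$ in $L^2(\R)$.

Set $\delta_\eps=\eps(|\log\eps|+1)$, so that $\delta_\eps=o(\beta_\eps)$ by \eqref{eq:scaling}. Wherever $d$ is a $\mathcal C^2$ function with $|\nabla d|=1$, the function $v=Q_\eps(d/\eps)$ satisfies
\begin{equation}\label{eq:profile}
e_\eps(v)=\frac1\eps\Big(\frac12(Q_\eps')^2+W(Q_\eps)\Big)\Big(\frac d\eps\Big),\qquad f_\eps(v)=-Q_\eps'\Big(\frac d\eps\Big)\Delta d+O(\eps){\bf 1}_{\{|d|\le\delta_\eps\}}.
\end{equation}
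The error term in $f_\eps(v)/\sqrt\eps$ tends to $0$ in $L^2$, and can be ignored below.

\medskip

{\sf Step 3: the recovery sequence.} Let $d=\dist(\cdot,\Gamma)$. By Step 1, there is $K>4$ such that, for $\eps$ small, every point of $\{d<4\delta_\eps\}$ at distance at least $K\delta_\eps$ from $\PP$ has a unique nearest point on $\Gamma$, which is interior to an arc. In this region $d=|t|$ in normal coordinates. Let $\chi_\eps$ be a smooth cut-off function with values in $[0,1]$, equal to $0$ where $\dist(\cdot,\PP)\le2K\delta_\eps$ and to $1$ where $\dist(\cdot,\PP)\ge3K\delta_\eps$, with $|\nabla\chi_\eps|\le C/\delta_\eps$. Define
\begin{gather*}
\bar u_\eps=\min\Big\{1,\Big(\frac{2d}{\delta_\eps}-1\Big)^+\Big\}\,u,\qquad\bar w_\eps=Q_\eps\Big(\frac{\dist(\cdot,\PP)-\beta_\eps}\eps\Big),\\
\bar v_\eps=-1+\chi_\eps\Big(1+Q_\eps\Big(\frac{d-2\delta_\eps}\eps\Big)\Big).
\end{gather*}
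For $\eps$ small, $\bar u_\eps\in H^1(\Om)$ and $\bar v_\eps,\bar w_\eps\in\mathcal C^2(\R^2;[-1,1])$. The sets $\{\bar v_\eps\ne1\}$ and $\{\bar w_\eps\ne1\}$ have area $O(\delta_\eps)$ and $O(\beta_\eps^2)$. Hence $(\bar u_\eps,\bar v_\eps,\bar w_\eps)\to(u,1,1)$ in $[L^1(\Om)]^3$, and the last term of $\G_\eps^{(\gamma)}$ tends to $0$ by \eqref{eq:scaling}. Since $\bar v_\eps=-1$ on $\{d\le\delta_\eps\}$ and $\bar u_\eps=u$ elsewhere,
$$\frac14\int_\Om(1+\bar v_\eps)^2|\nabla\bar u_\eps|^2\,dx=\frac14\int_\Om(1+\bar v_\eps)^2|\nabla u|^2\,dx\to\int_\Om|\nabla u|^2\,dx.$$

The transition of $\bar w_\eps$ takes place at distance $(1+o(1))\beta_\eps$ from the points of $\PP$. By \eqref{eq:profile} and polar coordinates, each of the two terms of $G_{\eps,\beta_\eps}(\bar w_\eps,\Om)$ tends to $2\pi\HH^0(\PP)$. The point energy thus converges to $\gamma\HH^0(\PP)$.

In the discs $B_{3K\delta_\eps}(p)$ we have $\bar w_\eps=-1$ and $e_\eps(\bar v_\eps)\le C/\eps$. They contribute nothing to the curvature term, and $O(\delta_\eps^2/\eps)=o(1)$ to the surface term. Outside these discs we use normal coordinates, which omit only a length $O(\delta_\eps)$ of $\Gamma$. The area element is $(1+O(\delta_\eps))\,ds\,dt$, and $|\Delta d|=(1+O(\delta_\eps))|\kappa|$. Substituting $|t|=2\delta_\eps+\eps y$ on both sides of $\Gamma$, we get from \eqref{eq:profile}
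$$\int_\Om\phi_\eps(\nabla\bar v_\eps)e_\eps(\bar v_\eps)\,dx=\sum_\pm\int_\Gamma\int_\R\phi_\eps\Big(\pm\frac{Q_\eps'}\eps n\Big)\Big(\frac12(Q_\eps')^2+W(Q_\eps)\Big)dy\,d\HH^1+o(1).$$
As $\eps r_\eps\to0$, the bounded factor $\phi_\eps(\pm Q_\eps'n/\eps)$ tends pointwise to $\phi(n)$. The right-hand side therefore converges to $2c_0\int_\Gamma\phi(n)\,d\HH^1$. In the same way, since $\bar w_\eps=1$ at distance larger than $2\beta_\eps$ from $\PP$,
$$\frac1\eps\int_\Om f_\eps(\bar v_\eps)^2(1+\bar w_\eps)^2\,dx=8\int_\Gamma\kappa^2\,d\HH^1\int_\R(Q_\eps')^2\,dy+o(1)\to8c_0\int_\Gamma\kappa^2\,d\HH^1.$$
Adding these limits shows that $\G^{(\gamma)}_\eps(\bar u_\eps,\bar v_\eps,\bar w_\eps)$ converges to the energy of $(u,\Gamma)$, which completes the proof.\hfill$\Box$

\end{document}
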